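\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Laz}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\ch}{\mathrm{CH}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\wt}{\widetilde}

\title{The algebraic bordism modules of toric varieties}
\author{Claude}
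\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a shift of grading and free summands, which modules over the Lazard ring are algebraic bordism groups of toric varieties. They are exactly the finitely presented modules carrying Landweber--Novikov operations. Each of them is realized by a projective toric variety, and also by a smooth quasi-projective variety. In particular the bordism of a toric variety need not be its Chow group tensored with the Lazard ring, which answers a question of Annala. We also show that operational cobordism rings of projective toric varieties have unbounded projective dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Chow groups of a toric variety have a short presentation in terms of its fan, however singular the variety is \cite{FMSS,FS}. Much less is known about algebraic bordism $\Omega_*$, the universal oriented Borel--Moore homology theory of Levine and Morel \cite{LM}. Krishna and Uma \cite{KU} computed it for smooth toric varieties. For singular ones, Annala \cite{An} proved a K\"unneth formula and a universal coefficient theorem, and worked out several examples. In all of them
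\begin{equation}\label{naive}
\Omega_*(X)\cong \ch_*(X)\otimes_\Z\Laz ,
\end{equation}
where $\Laz$ is the Lazard ring, and he asked at the end of \cite[Section 3.4]{An} whether this holds for every toric variety.

Behind this lies a more basic question: which $\Laz$-modules are bordism groups at all? One restriction is well known. The Landweber--Novikov operations make $\Omega_*(X)$ a comodule over the Hopf algebroid of formal group laws. By Landweber \cite{La}, a finitely presented comodule is an iterated extension of shifts of $\Laz$ and of the modules $\Laz/I(p,n)$, where $I(p,n)=(p,v_1,\dots,v_{n-1})$. Vishik \cite{Vi} and Sechin \cite{Se} used unstable operations to restrict, for smooth varieties, the degrees in which generators, relations and syzygies can occur.

We prove a converse. If shifts and free summands are disregarded, the existence of Landweber--Novikov operations is the \emph{only} restriction on a finitely presented bordism module, and toric varieties already realize every possibility. This may be viewed as an instance of Murphy's law in the spirit of Vakil \cite{Va}.

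\subsection{Outline of the article}

Section \ref{Background} collects the facts we use. Sections \ref{Algebra} and \ref{Geometry} prove the main result, Theorem \ref{Main}.

\begin{thm*}
Let $M$ be a finitely presented comodule. There are a projective toric variety $X$, an integer $s$, and an exact sequence of comodules
\[
0\to M[s]\to\Omega_*(X)\to F\to 0
\]
in which $F$ is a free $\Laz$-module of finite rank. In particular $\Omega_*(X)\cong M[s]\oplus F$ as $\Laz$-modules.
\end{thm*}

In Section \ref{Algebra} we present $M$ by means of products of projective spaces and line bundles on them. The coefficients from $\Laz$ are removed from the presentation with Vandermonde determinants. In Section \ref{Geometry} we impose the relations by contracting orbit closures in a toric variety. The difficulty there is that a locus has to be made negative before it can be contracted, and this changes the classes of the cycles in it. We arrange that the change vanishes on exactly the classes we want to kill, while the remaining classes only cancel free generators.

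Section \ref{Applications} gives the classification, Theorem \ref{Classification}. Call graded $\Laz$-modules $M$ and $N$ \emph{stably isomorphic} if $M[s]\oplus F\cong N\oplus F'$ for some $s$ and some free modules $F,F'$ of finite rank.

\begin{thm*}
The following classes of finitely presented $\Laz$-modules coincide up to stable isomorphism: comodules, bordism groups of projective toric varieties, bordism groups of smooth quasi-projective varieties, and bordism groups of arbitrary schemes.
\end{thm*}

The bordism of a toric variety is always finitely presented, and it determines the value of every oriented Borel--Moore homology theory satisfying localization and descent (Proposition \ref{Finite}). Thus the classification covers all these theories. We then show that \eqref{naive} fails for projective toric varieties at every prime and every height $n\geq2$, and we compare operational cobordism with operational Chow cohomology.

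The toric varieties we construct have large dimension, and we do not try to minimize it. The classification for smooth \emph{projective} varieties is not addressed here.

\subsection{Conventions and notations}

Schemes are separated and of finite type over a field of characteristic zero. Toric varieties are normal, with split torus. We write $F(x,y)=\sum a_{ij}x^iy^j$ for the universal formal group law, with $a_{ij}\in\Laz_{i+j-1}$. The $a_{ij}$ generate $\Laz$ as a ring.

Modules are graded, $M[s]_i=M_{i-s}$, and unmarked tensor products are over $\Laz$. A \emph{free} module is a finite direct sum of shifts of $\Laz$. Finitely generated projective modules are free. The words ``free'', ``split'' and ``finitely presented'' always refer to the underlying $\Laz$-module. For comodules we write
\[
M\preceq N
\]
if there is an injective map of comodules $M\to N$ with free cokernel. This relation is transitive. We omit the degree shifts in the targets of Chern class operators.

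\section{Background}\label{Background}

\subsection{Algebraic bordism}

We use the standard properties of $\Omega_*$ from \cite{LM}: localization, homotopy invariance, the projective bundle formula, the isomorphism $\Omega_*\otimes\Z=\ch_*$, and refined l.c.i. pullbacks, which commute with proper pushforwards and satisfy the excess intersection formula. The groups do not see nilpotents.

Gonz\'alez and Karu \cite{GK1} proved \emph{descent}: for a projective envelope $\wt X\to X$, the sequence
\[
\Omega_*(\wt X\times_X\wt X)\to\Omega_*(\wt X)\to\Omega_*(X)\to0
\]
is exact. The following consequence is contained in the exact sequence of an abstract blow-up square \cite[Section 3.4]{An}.

\begin{prop}\label{Descent}
Let $\pi:\wt X\to X$ be a projective birational envelope which is an isomorphism outside a closed subscheme $Z\subset X$, and let $E=\pi^{-1}(Z)$. Then $\pi_*$ is surjective, and its kernel is the image of $\ker(\Omega_*(E)\to\Omega_*(Z))$.
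\end{prop}

We will use the projective bundle formula in the following form.

\begin{lem}\label{PB}
Let $p:P\to D$ be a projective bundle of relative dimension $c$, let $\xi=c_1(\Oc(1))$, and suppose that $\Omega_*(D)$ is free. Then
\[
\Omega_*(P)\to\Omega_*(D)^{c+1},\qquad x\mapsto(p_*(\xi^ix))_{0\le i\le c},
\]
is an isomorphism.
\end{lem}
\begin{proof}
Both sides are free, so by the graded Nakayama lemma it suffices to check this for Chow groups. There $p_*\xi^mp^*$ is zero for $m<c$ and the identity for $m=c$, so the matrix of the map is triangular.
\end{proof}

\subsection{Comodules}

Let $(\Laz,\Gamma)=(MU_{2*},MU_{2*}MU)$ be the Hopf algebroid of formal group laws and their strict isomorphisms, with counit $\epsilon:\Gamma\to\Laz$. A \emph{comodule} is a graded comodule over it. Comodules form an abelian category with tensor products and exterior powers, and the $\Laz$-dual $G^\vee$ of a free comodule $G$ is a comodule. We need three facts. For the first see \cite[Section 4.1]{LM} and \cite[Section 2]{Se}, and for the others see \cite[Part II]{Ad} and \cite[Section 1.1]{Ho}.

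\begin{enumerate}
\item[($C_1$)] The Landweber--Novikov operations make each $\Omega_*(X)$ a comodule, compatibly with proper pushforwards and exterior products. For $X$ smooth, their cohomological version makes $\Omega^*(X)$ a comodule algebra, compatibly with the cap product. The coaction on a first Chern class is a universal power series in that class.

\item[($C_2$)] For an $\Laz$-module $N$, composition with $\epsilon\otimes1$ identifies comodule maps $M\to\Gamma\otimes N$ with $\Laz$-linear maps $M\to N$. In particular the coaction $M\to\Gamma\otimes M$ is a split injective map of comodules. Its target is isomorphic, compatibly with $\epsilon\otimes1$, to the tensor product of the comodules $\Gamma$ and $M$.

\item[($C_3$)] $\Gamma=\Laz[b_1,b_2,\dots]$ is a comodule algebra, and its generators can be chosen as follows. Let $\beta_0,\dots,\beta_N$ be the basis of $\Omega_*(\Pb^N)$ dual to the powers of the hyperplane class $h$. The comodule map $\Omega_*(\Pb^N)\to\Gamma[1]$ corresponding to evaluation on $h$ sends $\beta_0$ to $0$, $\beta_1$ to $1$, and $\beta_{j+1}$ to $b_j$.
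\end{enumerate}

\subsection{Products of projective spaces}

A \emph{box} is a product $Q=\prod_i\Pb^{m_i}$ with all $m_i\geq1$. The empty product is allowed. We have
\[
\Omega^*(Q)=\Laz[h_i]/(h_i^{m_i+1}),\qquad h_i=c_1(\Oc_i(1)),
\]
and $\Omega_*(Q)$ is the dual comodule, with basis the exterior products of the $\beta_j$. We put $\pt_Q=\prod h_i^{m_i}$ and $H_Q=\Oc(1,\dots,1)$.

\begin{defn}
A \emph{virtual morphism} of boxes $\varphi:Y\to Q=\prod\Pb^{m_i}$ is a family of line bundles $L_i$ on $Y$ with $c_1(L_i)^{m_i+1}=0$.
\end{defn}

A virtual morphism defines pullbacks $\varphi^*$ on Picard groups and on cobordism rings, by $\Oc_i(1)\mapsto L_i$ and $h_i\mapsto c_1(L_i)$. We write $\varphi_*:\Omega_*(Y)\to\Omega_*(Q)$ for the transpose of the latter. It satisfies the projection formula, and it is a comodule map by ($C_1$). Virtual morphisms can be composed, and for an actual morphism $\varphi_*$ is the usual pushforward. The $L_i$ are allowed to be negative.

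If $Q=Y\times Y^\perp$ is a partition of the factors, a virtual morphism $\gamma=(\id,\varphi):Y\to Q$ is called a \emph{graph}.

\begin{lem}\label{Graph}
Let $\gamma:Y\to Q$ be the graph given by line bundles $L_i$, indexed by the factors of $Y^\perp$. Put $A_i=\Oc_i(1)\otimes L_i^{-1}\in\Pic(Q)$. Then
\[
0\to\Omega_*(Y)\xrightarrow{\ \gamma_*\ }\Omega_*(Q)\xrightarrow{(c_1(A_i))_i}\bigoplus_i\Omega_*(Q)
\]
is exact, and both maps have free cokernel.
\end{lem}
\begin{proof}
The class $c_1(A_i)$ is a unit multiple of $h_i-c_1(L_i)$. Hence
\[
\bigoplus_i\Omega^*(Q)\xrightarrow{(c_1(A_i))_i}\Omega^*(Q)\xrightarrow{\gamma^*}\Omega^*(Y)\to0
\]
is exact. All its terms are free, so all kernels and images are direct summands. The claim follows by dualizing.
\end{proof}

\section{Presentations of comodules}\label{Algebra}

The purpose of this section is to bring the relations of an arbitrary finitely presented comodule into a form that can be imposed geometrically.

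\subsection{Generators}

Let $\Gamma_{n,N}\subset\Gamma$ be the $\Laz$-span of the products of at most $n$ of the elements $b_1,\dots,b_{N-1}$, with repetitions allowed. These are free direct summands of $\Gamma$, and their union is $\Gamma$. Let
\[
\mu_n:\Omega_*((\Pb^N)^n)\to\Gamma[n]
\]
be the comodule map corresponding to evaluation on $h_1\cdots h_n$.

\begin{lem}\label{Sym}
The image of $\mu_n$ is $\Gamma_{n,N}[n]$. Its kernel is generated by the image of $\Omega_*((\Pb^N)^{n-1}\times\pt)$ and the images of the maps $1-w_*$, where $w$ permutes the factors.
\end{lem}
\begin{proof}
By ($C_2$), $\mu_n$ is $\mu_1^{\otimes n}$ followed by multiplication. So it sends $\beta_{j_1}\times\dots\times\beta_{j_n}$ to $b_{j_1-1}\cdots b_{j_n-1}$, where $b_0=1$ and $b_{-1}=0$.
\end{proof}

The next proof combines the usual argument that dualizable comodules generate \cite[Section 1.4]{Ho} with the determinant trick from representation theory.

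\begin{prop}\label{Generators}
Every finitely generated comodule $M$ is a quotient of a finite sum of comodules $\Omega_*(Y)[s]$, with $Y$ a box.
\end{prop}
\begin{proof}
Let $y\in M$ have degree $e$. By ($C_2$), the tensor product of the comodules $\Gamma$ and $M$ contains a primitive element $\wt y$ with $(\epsilon\otimes1)\wt y=y$. It lies in $G\otimes M$ for some $G=\Gamma_{n,N}$. Hence it defines a comodule map $G^\vee[e]\to M$ sending $\epsilon|_G$ to $y$.

Let $r$ be the rank of $G$. A generator of $\bigwedge^rG$ is primitive for degree reasons, so $\bigwedge^rG$ is a shift of the comodule $\Laz$. Therefore $G^\vee$ is a shift of $\bigwedge^{r-1}G$. This is a quotient of $G^{\otimes(r-1)}$, which by Lemma \ref{Sym} is a quotient of a shift of $\Omega_*((\Pb^N)^{n(r-1)})$.
\end{proof}

\subsection{Removing the coefficients}

For a box $Y$, let $\Ec(Y)\subset\Omega^*(Y)$ be the subring generated \emph{over $\Z$} by the first Chern classes of all line bundles. Its degree $n$ part is spanned by products of $n$ such classes.

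\begin{lem}\label{Vandermonde}
For every finite set $S\subset\Laz$ there is a box $E$ such that $\lambda\cdot\pt_E\in\Ec(E)$ for all $\lambda\in S$.
\end{lem}
\begin{proof}
If $E$ works for $\lambda$ and $E'$ works for $\lambda'$, then $E\times E'$ works for $\lambda$, $\lambda'$, $\lambda\pm\lambda'$ and $\lambda\lambda'$. So it suffices to treat $\lambda=a_{ij}$ with $i,j\geq1$. Take
\[
E=(\Pb^1\times\Pb^2\times\dots\times\Pb^i)\times(\Pb^1\times\Pb^2\times\dots\times\Pb^j),
\]
with hyperplane classes $u_1,\dots,u_i$ and $u'_1,\dots,u'_j$, and put $u_0=u'_0=0$.

Let $C_0,\dots,C_i$ be the cofactors of the last column of the matrix $(u_p^m)_{0\le p,m\le i}$. The sum $\sum_pC_pu_p^m$ vanishes for $m<i$, as it is a determinant with two equal columns. It vanishes for $m>i$ for reasons of dimension. For $m=i$ it equals $u_1u_2^2\cdots u_i^i$, because the matrix is triangular. Define $C'_q$ in the same way from the $u'_q$. Then
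\[
\sum_{p,q}C_p\,C'_q\,F(u_p,u'_q)=a_{ij}\cdot\pt_E .
\]
The cofactors lie in $\Ec(E)$, and each $F(u_p,u'_q)$ is a first Chern class.
\end{proof}

By a \emph{matrix of virtual morphisms} we mean a map
\[
\Phi:\bigoplus_a\Omega_*(Y_a)\to\bigoplus_b\Omega_*(P_b)
\]
between finite sums, with $Y_a$ and $P_b$ boxes, whose entries are integer combinations of maps $\varphi_*$.

\begin{prop}\label{Matrix}
For every finitely presented comodule $M$ there are an integer $s$ and a matrix of virtual morphisms $\Phi$ with $M[s]\preceq\coker\Phi$.
\end{prop}
\begin{proof}
By Proposition \ref{Generators} we can write $M=G/K$ with $G$ a free comodule. As $K$ is finitely generated, it is the image of a comodule map $\bigoplus_a\Omega_*(B_a)[s_a]\to G$, where the $B_a$ are boxes. Choose a basis of $G$, with degrees $e_b$. The coaction becomes a split injection of comodules
\[
\rho:G\to\bigoplus_b\Gamma[e_b].
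\]
By ($C_2$), each composite $\Omega_*(B_a)[s_a]\to\Gamma[e_b]$ corresponds to a class $c_{ab}\in\Omega^{e_b-s_a}(B_a)$.

Expand the $c_{ab}$ in monomials in the hyperplane classes, and apply Lemma \ref{Vandermonde} to all the coefficients. This gives a box $E$. For $s$ large, put
\[
E_a=E\times\Pb^{s+s_a-\dim E},\qquad Y_a=B_a\times E_a,\qquad n_b=e_b+s .
\]
Evaluation on $\pt_{E_a}$ is a surjective comodule map $\Omega_*(E_a)\to\Laz[s+s_a]$. Indeed, it is the quotient by the images of the hyperplanes of the factors. We obtain surjections $\Omega_*(Y_a)\to\Omega_*(B_a)[s+s_a]$, and hence a map
\[
g=(g_{ab}):\bigoplus_a\Omega_*(Y_a)\to\bigoplus_b\Gamma[n_b]
\]
with image $\rho(K)[s]$. The entry $g_{ab}$ corresponds to $c_{ab}\times\pt_{E_a}$, an element of degree $n_b$ in $\Ec(Y_a)$.

Take $N\geq\dim Y_a$ for all $a$, and put $P_b=(\Pb^N)^{n_b}$. Every product of $n_b$ first Chern classes on $Y_a$ is $\varphi^*(h_1\cdots h_{n_b})$ for a virtual morphism $\varphi:Y_a\to P_b$. By ($C_2$), $g_{ab}$ is therefore an integer combination of maps $\mu_{n_b}\circ\varphi_*$. Form the corresponding matrix of virtual morphisms, and add to it the maps that generate the kernels of the $\mu_{n_b}$ in Lemma \ref{Sym}. The resulting matrix $\Phi$ has
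\[
\coker\Phi=\Big(\bigoplus_b\Gamma_{n_b,N}[n_b]\Big)\Big/\rho(K)[s].
\]
If $s$ and $N$ were chosen large enough, the sum in parentheses contains $\rho(G)[s]$, and it does so as a direct summand. Hence $M[s]\preceq\coker\Phi$.
\end{proof}

\subsection{Elementary relations}

A contraction kills the kernel of a pushforward. We now rewrite the relations in these terms.

\begin{defn}
Let $Q=Y'\times Y''\times Y^\perp$ be a partition of the factors of a box, let $Y=Y'\times Y''$, and let $\gamma:Y\to Q$ be a graph. The subcomodule
\[
R=\gamma_*\ker\big(\Omega_*(Y)\to\Omega_*(Y')\big)\subset\Omega_*(Q)
\]
is called \emph{elementary}.
\end{defn}

\begin{prop}\label{Elementary}
For every matrix of virtual morphisms $\Phi$ there are a box $Q_0$ and finitely many elementary subcomodules $R_r$ with
\[
(\coker\Phi)[1]\preceq\Omega_*(Q_0)\Big/\sum_rR_r .
\]
\end{prop}
\begin{proof}
Write $\Phi=\sum_t\varepsilon_t\varphi_{t*}$, where $\varepsilon_t=\pm1$ and $\varphi_t:Y_{a(t)}\to P_{b(t)}$. We may assume that every index $a$ occurs. Let $J$ be the disjoint union of the set of indices $b$ and the set of indices $t$. Let $U_b=P_b$, let $U_t$ be a new copy of $P_{b(t)}$, and put
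\[
U=\prod_aY_a\times\prod_{j\in J}U_j,\qquad Q_0=U\times\prod_{j\in J}\Pb^1_j .
\]
The class $z_j=\beta_1\in\Omega_1(\Pb^1_j)$ is primitive, since $1$ and $h$ are primitive in $\Omega^*(\Pb^1)$. So we have a decomposition of comodules
\[
\Omega_*(Q_0)=\bigoplus_{I\subset J}\Omega_*(U)z_I,\qquad z_I=\prod_{j\in I}z_j .
\]

We use two kinds of elementary subcomodules.
\begin{enumerate}
\item Let $N_j=\ker(\Omega_*(U)\to\Omega_*(U_j))$. Then $N_j\oplus N_jz_j$ is elementary. Take $Y=U\times\Pb^1_j$, $Y'=U_j\times\Pb^1_j$, and the constant map to the other factors.

\item Let $\gamma:Y'\to U$ be a graph, and let $(d_j)\in\Z^J$ have a coordinate $d_{j_0}=\pm1$. Then $\gamma_*\Omega_*(Y')\cdot\sum_jd_jz_j$ is elementary. We may assume $d_{j_0}=1$. Take $Y''=\Pb^1_{j_0}$, and map it to $\Pb^1_j$ by the line bundle $\Oc(d_j)$.
\end{enumerate}

First divide by all the subcomodules of the first kind. The summands with $|I|\geq2$ do not change. The summand with $I=\emptyset$ stays free, because each $N_j$ is spanned by part of the standard basis. The summands with $|I|=1$ become $\bigoplus_j\Omega_*(U_j)z_j$.

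Next we impose relations of the second kind. Components of graphs that are not mentioned are constant. For each $t$, take the graph $U_{b(t)}\to U$ whose component in $U_t$ is the identity, and the class $z_{b(t)}-z_t$. This identifies $\Omega_*(U_t)z_t$ with $\Omega_*(U_{b(t)})z_{b(t)}$, and leaves $\bigoplus_b\Omega_*(P_b)[1]$. For each $a$, take the graph $Y_a\to U$ whose component in $U_t$ is $\varphi_t$ whenever $a(t)=a$, and the class $\sum_{a(t)=a}\varepsilon_tz_t$. This divides out $\Phi(\Omega_*(Y_a))[1]$. The total quotient is the direct sum of $(\coker\Phi)[1]$ and a free comodule.
\end{proof}

\section{Construction of the toric varieties}\label{Geometry}

In this section we prove the following statement, from which the main theorem follows.

\begin{thm}\label{Contraction}
Let $Q_0$ be a box and let $R_1,\dots,R_n\subset\Omega_*(Q_0)$ be elementary. There is a projective toric variety $X$ with
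\[
\Omega_*(Q_0)\Big/\sum_rR_r\preceq\Omega_*(X).
\]
\end{thm}

We may assume that $n\geq1$ and $m=\dim Q_0\geq1$. Let $Y_r$ and $Y'_r$ be the boxes in the definition of $R_r$. We will enlarge $Q_0$ to a box $Q$, and construct
\[
Q\xleftarrow{\ p\ }W\xleftarrow{\ \pi\ }\wt W\xrightarrow{\ q\ }X .
\]
Here $p$ is a product of $\Pb^1$-bundles, $\pi$ is a blow-up, and $q$ contracts one copy of $Q$ for each $r$.

\subsection{Making the polarizations act trivially}

Put
\[
Q=Q_0\times\Pb^m_1\times\dots\times\Pb^m_n\times\Pb^m_\infty .
\]
Let $\iota:Q_0\to Q$ be the graph with $\iota^*\Oc_r(1)=H_{Y'_r}^{-1}$ for $1\le r\le n$, and with $\iota^*\Oc_\infty(1)$ chosen so that $\iota^*H_Q$ is trivial. By Lemma \ref{Graph}, $\iota_*$ is injective with free cokernel. So we may replace $Q_0$ by $Q$ and $R_r$ by $\iota_*R_r$, and we do so from now on.

Composing the graph that defines $R_r$ with $\iota$ gives a graph $\gamma_r:Y_r\to Q$. Let $A_{r,i}$ be the line bundles attached to it by Lemma \ref{Graph}. There is at least one for each $r$. Put
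\[
\kappa_r=(c_1(A_{r,i}))_i,\qquad
G_r=\ker\kappa_r=\gamma_{r*}\Omega_*(Y_r),
\]
and let $\Lambda_r\subset\Pic(Q)$ be the kernel of $\gamma_r^*$. It contains the $A_{r,i}$. By the projection formula, $c_1(A)$ kills $G_r$ for every $A\in\Lambda_r$. Finally, let
\[
f_r:Q\to Z_r=Y'_r\times\Pb^m_r
\]
be the projection, and put $K_r=\ker f_{r*}$.

\begin{lem}\label{Polarization}
The following hold for each $r$.
\begin{enumerate}
\item $H_Q$ and $f_r^*H_{Z_r}$ belong to $\Lambda_r$.
\item $K_r\cap G_r=R_r$.
\item $\kappa_r$ induces a split injection $K_r/R_r\to\bigoplus_i\Omega_*(Q)$.
\end{enumerate}
\end{lem}
\begin{proof}
Claim (1) holds by the choice of $\iota$. The composite $f_r\gamma_r$ is the projection $Y_r\to Y'_r$ followed by a graph $\zeta:Y'_r\to Z_r$. As $\zeta_*$ is injective, we get (2). The inclusion $K_r/R_r\subset\Omega_*(Q)/G_r$ has cokernel
\[
\Omega_*(Z_r)/f_{r*}G_r=\coker\zeta_* ,
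\]
which is free. Also $\kappa_r$ is split injective on $\Omega_*(Q)/G_r$, by Lemma \ref{Graph}. This gives (3).
\end{proof}

\subsection{Separating the relations}

Let $p:W\to Q$ be the fibre product of the bundles $\Pb(\Oc\oplus A_{r,i})$ over all pairs $(r,i)$. It is a smooth projective toric variety. Each factor has two disjoint invariant sections, which we call $0$ and $\infty$. The tautological quotient bundle $\Oc_{r,i}(1)$ restricts to $\Oc$ on the first and to $A_{r,i}$ on the second. Put $\xi_{r,i}=c_1(\Oc_{r,i}(1))$.

Let $\sigma_0:Q\to W$ be the section which is $0$ in every factor. Let $\sigma_r$ be the section which is $\infty$ in the factors with first index $r$, and $0$ in the others. The images of $\sigma_0,\dots,\sigma_n$ are pairwise disjoint orbit closures. Define
\[
\tau:\Omega_*(W)\to\bigoplus_{r,i}\Omega_*(Q),\qquad x\mapsto(p_*(\xi_{r,i}x))_{r,i}.
\]

\begin{lem}\label{Sections}
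We have $\tau\sigma_{0*}=0$. The map $\tau\sigma_{r*}$ equals $\kappa_r$ in the components with first index $r$, and is zero in the others. Moreover $\sigma_{r*}x=\sigma_{0*}x$ for all $x\in G_r$.
\end{lem}
\begin{proof}
For a set $I$ of pairs, let $\xi_I$ be the product of the corresponding operators. Then $p_*(\xi_I\sigma_{0*}x)$ is $x$ if $I$ is empty, and zero otherwise. The class $p_*(\xi_I\sigma_{r*}x)$ is $\prod_{(r,i)\in I}c_1(A_{r,i})\,x$ if all pairs in $I$ have first index $r$, and zero otherwise. This proves the first two claims. For $x\in G_r$ the two expressions agree for every $I$. By Lemma \ref{PB}, applied once for each factor, the classes $p_*(\xi_Iy)$ determine $y\in\Omega_*(W)$.
\end{proof}

\subsection{Blowing up and contracting}

Let $E_r=\sigma_r(Q)$, which we identify with $Q$, and let $E=E_1\sqcup\dots\sqcup E_n$. For $e$ large, the line bundle
\[
\Hc_0=p^*H_Q^{e}\otimes\bigotimes_{r,i}\Oc_{r,i}(1)
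\]
is ample. Choose $\ell\geq2$ so large that, with $\Hc=\Hc_0^{\ell}$, the sheaves $\Hc\otimes I_E$ and $\Hc\otimes\Hc_0^{-1}\otimes I_E$ are globally generated and $H^1(W,\Hc\otimes I_E)=0$.

The line bundle $\sigma_r^*\Hc\otimes f_r^*H_{Z_r}^{-1}$ is ample, since $\ell\geq2$. It lies in $\Lambda_r$ by Lemma \ref{Polarization}. Represent it by a divisor $D_r\subset E_r$ which is a positive combination of coordinate hyperplanes, one from each factor of $Q$. Then $D_r$ is supported on a union of cells of a product cell decomposition of $Q$. The closures of these cells generate $\Omega_*(D_r)$, and their classes are part of a basis of $\Omega_*(Q)$. Therefore
\begin{equation}\label{DivisorInjects}
\Omega_*(D_r)\text{ is free, and }\Omega_*(D_r)\to\Omega_*(E_r)\text{ is injective.}
\end{equation}

Let $\pi:\wt W\to W$ be the blow-up of the regularly embedded invariant subscheme $D=\bigsqcup D_r$. Its exceptional divisor $j:P\hookrightarrow\wt W$ is a projective bundle over each $D_r$.

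In local toric coordinates $(x,z)$, the ideal of $E$ is $(z_1,\dots,z_c)$, and the ideal of $D$ is $(z_1,\dots,z_c,g)$ for a monomial $g$ in $x$. The chart $z_i=gz'_i$ of the blow-up is an affine space. Each other chart is a hypersurface $z_iw=g$ in an affine space, and it is regular in codimension one. Thus $\wt W$ is normal, so it is a projective toric variety. The charts also show that the strict transform $E'_r$ of $E_r$ is isomorphic to $E_r$, and that $P$ cuts out the Cartier divisor $D_r$ on it. With $E'=\bigsqcup E'_r$, they give
\begin{equation}\label{Ideal}
I_E\cdot\Oc_{\wt W}=\Oc(-P)\cdot I_{E'} .
\end{equation}

Let $\sigma'_r:Q\to\wt W$ be the inclusion of $E'_r$. Let $\sigma'_0$ be the lift of $\sigma_0$, whose image does not meet $D$.

\begin{lem}\label{BlowUp}
The module $\Omega_*(\wt W)$ is free, and $\sigma'_{r*}x=\sigma'_{0*}x$ for all $x\in G_r$.
\end{lem}
\begin{proof}
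Let $N=\ker(\Omega_*(P)\to\Omega_*(D))$. By \eqref{DivisorInjects} and Lemma \ref{PB}, $N$ is free and $c_1(\Oc_P(1))$ is injective on it. The operator $j^*j_*=c_1(\Oc_P(-1))$ differs from $c_1(\Oc_P(1))$ by an invertible factor. By Proposition \ref{Descent}, the sequence
\[
0\to N\xrightarrow{j_*}\Omega_*(\wt W)\xrightarrow{\pi_*}\Omega_*(W)\to0
\]
is therefore exact, and $j^*$ is injective on $\ker\pi_*$. In particular $\Omega_*(\wt W)$ is free.

Let $x\in G_r$ and $y=\sigma'_{r*}x-\sigma'_{0*}x$. Lemma \ref{Sections} gives $\pi_*y=0$. Let $\delta:D_r\to Q$ be the inclusion. By transverse base change, $j^*y$ is the pushforward of $\delta^*x$ to $P$. Now $\delta_*\delta^*x=c_1(\Oc(D_r))x=0$, because $\Oc(D_r)\in\Lambda_r$. By \eqref{DivisorInjects} we get $\delta^*x=0$. Hence $j^*y=0$, and so $y=0$.
\end{proof}

\begin{lem}\label{Contract}
There is a birational morphism $q:\wt W\to X$ to a projective toric variety with the following properties. It maps the $E'_r$ onto disjoint subvarieties $Z_r$ by the projections $f_r$, and it maps $\wt W-E'$ isomorphically onto $X-\bigsqcup Z_r$.
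\end{lem}
\begin{proof}
The restriction of $\Hc\otimes I_D/I_E$ to $E_r$ is $f_r^*H_{Z_r}$, which is globally generated. By the choice of $\ell$, the sheaf $\Hc\otimes I_D$ is globally generated. Hence so is
\[
\Lc=\pi^*\Hc\otimes\Oc(-P).
\]
Let $q:\wt W\to X$ be the Stein factorization of the morphism defined by $\Lc$.

We determine, over the algebraic closure, the curves $C$ with $\Lc\cdot C=0$. Since $\Lc|_{E'_r}=f_r^*H_{Z_r}$, such curves inside $E'_r$ are exactly those in the fibres of $f_r$. Suppose $C\not\subset E'$. If $\pi(C)$ is a point, then $\Lc\cdot C=-P\cdot C>0$. Otherwise note that, by \eqref{Ideal}, $\Lc\otimes\pi^*\Hc_0^{-1}$ is generated by global sections away from $E'$. So $\Lc\cdot C\geq\pi^*\Hc_0\cdot C>0$.

The fibres of $q$ are connected. Thus they are the fibres of the $f_r$ and the single points of $\wt W-E'$. In particular $q$ is birational, and $X$ is a projective toric variety. By Zariski's main theorem, $q$ is an isomorphism away from $E'$. The image $q(E'_r)$ is an orbit closure, so it is normal. It receives a finite bijective morphism from $Z_r$, which is an isomorphism in characteristic zero.
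\end{proof}

\subsection{The realization theorem}

\begin{proof}[Proof of Theorem \ref{Contraction}]
The $f_r$ have sections, so $q$ is an envelope. Proposition \ref{Descent} gives
\[
\Omega_*(X)=\Omega_*(\wt W)\Big/\sum_r\sigma'_{r*}K_r .
\]
The map $\sigma'_{0*}$ has the left inverse $(p\pi)_*$. By Lemma \ref{BlowUp} its cokernel $C$ is free, and there is a commutative diagram of comodules with exact rows
\[
\begin{array}{ccccccccc}
0&\to&\bigoplus_rR_r&\to&\bigoplus_rK_r&\to&\bigoplus_rK_r/R_r&\to&0\\[2pt]
&&\downarrow&&\downarrow&&\phantom{\scriptstyle\alpha}\downarrow{\scriptstyle\alpha}&&\\[2pt]
0&\to&\Omega_*(Q)&\xrightarrow{\sigma'_{0*}}&\Omega_*(\wt W)&\to&C&\to&0.
\end{array}
\]
The left vertical map is the sum of the inclusions, and the middle one is $\sum\sigma'_{r*}$.

By Lemma \ref{Sections}, $\tau\pi_*$ factors through $C$, and its composite with $\alpha$ is $\bigoplus_r\kappa_r$. This is split injective by Lemma \ref{Polarization}. Hence $\alpha$ is split injective, and its cokernel is free. The snake lemma gives the exact sequence
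\[
0\to\Omega_*(Q)\Big/\sum_rR_r\to\Omega_*(X)\to\coker\alpha\to0. \qedhere
\]
\end{proof}

\begin{thm}\label{Main}
For every finitely presented comodule $M$ there are a projective toric variety $X$ and an integer $s$ with $M[s]\preceq\Omega_*(X)$.
\end{thm}
\begin{proof}
Combine Propositions \ref{Matrix} and \ref{Elementary} with Theorem \ref{Contraction}.
\end{proof}

\section{The classification and its applications}\label{Applications}

\subsection{Finite presentation and other theories}

Let $B_*$ be an oriented Borel--Moore homology theory in the sense of \cite{LM}, with coefficient ring $B^*$. By the universality of $\Omega_*$ there is a natural map $\theta:\Omega_*(X)\otimes B^*\to B_*(X)$. The proof below follows the reduction to the smooth case in \cite[Section 4.1]{An}.

\begin{prop}\label{Finite}
Let $X$ be a toric variety. Then $\Omega_*(X)$ is finitely presented. If $B_*$ satisfies localization and descent, then $\theta$ is an isomorphism for $X$.
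\end{prop}
\begin{proof}
A split torus is open in an affine space, so its homology is generated by the fundamental class. By localization, if a scheme is stratified by split tori, then its bordism is finitely generated and $\theta$ is surjective for it.

Suppose $X$ is smooth and projective. The closures of its Bia{\l}ynicki-Birula cells generate $\Omega_*(X)$. Their intersection matrix is invertible, since it is invertible for Chow groups. So $\Omega_*(X)$ is free with a perfect pairing. As $\theta$ preserves the pairing, it is also injective.

If $X$ is complete, choose a smooth projective toric resolution $\wt X\to X$. It is an envelope, and $\wt X\times_X\wt X$ is stratified by split tori. Both claims then follow from the descent sequence. In general, choose a toric completion of $X$. The boundary is stratified by split tori, and both claims follow from the localization sequence.
\end{proof}

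Thus, up to shifts and free $B^*$-modules, the groups $B_*(X)$ of toric varieties are exactly the modules $M\otimes B^*$ with $M$ a finitely presented comodule.

\subsection{Smooth varieties}

We pass to smooth varieties by a version of the Cayley trick. For Chow groups and regular sections, see Jiang \cite[Theorem 3.1]{Ji}.

\begin{prop}\label{Smooth}
For every projective scheme $X$ there is a smooth quasi-projective rational variety $U$ such that $\Omega_*(U)\cong\Omega_*(X)[t]\oplus F$ as $\Laz$-modules, for some $t$ and some free $F$.
\end{prop}
\begin{proof}
By Jouanolou's device \cite{Jo}, some torsor under a vector bundle on $X$ is affine. Replacing $X$ by it only shifts $\Omega_*$. So let $X\subset\A^d$ be defined by nonzero polynomials $f_1,\dots,f_r$, with $r\geq1$. Put $A=\A^{d+1}$, and let $f_0$ be the extra coordinate. The pushforward $\Omega_*(X)\to\Omega_*(A)$ is zero, because it factors through the hyperplane $f_0=0$. Hence $\Omega_*(A-X)$ is free of rank one.

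Consider the integral hypersurface
\[
V=\Big\{\sum_{i=0}^ry_if_i=0\Big\}\subset A\times\Pb^r
\]
and the inclusion $\iota:X\times\Pb^r\to V$. The complement of $X\times\Pb^r$ is a projective bundle over $A-X$, so $\coker\iota_*$ is free.

Let $\alpha\in\Omega_*(X)$ and $0\le m<r$. The class $\alpha\times[\Pb^{m+1}]$ maps to zero in $\Omega_*(A\times\Pb^r)$. By the excess intersection formula, the pullback of its image to the divisor $V$ is $\iota_*(\alpha\times[\Pb^m])$. Therefore
\begin{equation}\label{Lower}
\iota_*(\alpha\times[\Pb^m])=0\qquad\text{for }m<r .
\end{equation}

Let $K$ be the kernel of $(y_i):\Oc^{r+1}\to\Oc(1)$ on $\Pb^r$. The $f_i$ define a section of $K$ over $V$, with zero scheme $X\times\Pb^r$. The refined pullback along the zero section gives a map $\Omega_*(V)\to\Omega_{*-r}(X\times\Pb^r)$, whose composite with $\iota_*$ is $c_r(K)$. After pushing forward to $X$, it sends $\iota_*(\alpha\times[\Pb^r])$ to $(-1)^r\alpha$. Together with \eqref{Lower}, this shows that the image of $\iota_*$ is isomorphic to $\Omega_*(X)[r]$. So $\Omega_*(V)\cong\Omega_*(X)[r]\oplus F$.

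Differentiating the equation with respect to the $y_i$ and $f_0$ shows that $V$ is smooth outside $X\times\{y_0=0\}$. Let $U$ be the complement of this closed subset. Then $\Omega_*(U)=\Omega_*(V)$ by \eqref{Lower}. The open subset $y_0\neq0$ of $U$ is an affine space, so $U$ is rational.
\end{proof}

\begin{thm}\label{Classification}
For a finitely presented graded $\Laz$-module $N$, the following are equivalent.
\begin{enumerate}
\item $N$ is stably isomorphic to a comodule.
\item $N$ is stably isomorphic to the bordism of a projective toric variety.
\item $N$ is stably isomorphic to the bordism of a smooth quasi-projective variety.
\item $N$ is stably isomorphic to the bordism of a scheme.
\end{enumerate}
\end{thm}
\begin{proof}
Stable isomorphism preserves finite presentation. Theorem \ref{Main} gives $(1)\Rightarrow(2)$, and Proposition \ref{Smooth} gives $(2)\Rightarrow(3)$. The implication $(3)\Rightarrow(4)$ is clear, and $(4)\Rightarrow(1)$ is ($C_1$).
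\end{proof}

\subsection{Application --- comparison with Chow groups}

For torsion modules the free summands disappear from the statement. Here torsion means torsion as an abelian group.

\begin{cor}\label{Torsion}
A graded $\Laz$-module is, up to shift, the torsion submodule of the bordism of a toric variety if and only if it is a finitely presented torsion module admitting a comodule structure. The variety can be taken projective.
\end{cor}
\begin{proof}
One direction is Theorem \ref{Main}. For the other, the torsion of $\Omega_*(X)$ is a subcomodule because $\Gamma$ is flat. By Proposition \ref{Finite}, $\Omega_*(X)$ is extended from a finitely generated module over a Noetherian polynomial subring of $\Laz$, over which $\Laz$ is free. The same then holds for its torsion, which is therefore finitely presented.
\end{proof}

\begin{cor}
For every prime $p$ and every $n\geq1$ there is a projective toric variety $X$ with
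\[
\Omega_*(X)\cong(\Laz/I(p,n))[s]\oplus F
\]
for some $s$ and some free $F$. The torsion of $\ch_*(X)$ is $\Z/p$, while $\Omega_*(X)$ has projective dimension $n$. For $n\geq2$ there is no isomorphism \eqref{naive}.
\end{cor}
\begin{proof}
The ideal $I(p,n)$ is invariant \cite{La}, so Theorem \ref{Main} applies. It is generated by a regular sequence of length $n$, in which the $v_i$ have positive degree. The right hand side of \eqref{naive} has projective dimension at most one.
\end{proof}

\begin{ex}
If completeness is not required, \eqref{naive} already fails for $X=\A^3/\{\pm1\}$. The vertex lies on a closed affine line, so its class is zero. Its complement is the total space of $\Oc(-2)$ over $\Pb^2$ with the zero section removed. Hence
\[
\Omega_*(X)\cong\Laz[h]/(h^3,\;2h+a_{11}h^2).
\]
The class $h$ has order $4$, whereas the torsion of $\ch_*(X)=\Z[h]/(h^3,2h)$ is killed by $2$.
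\end{ex}

\subsection{Application --- operational cobordism}

Let $\op\Omega^*$ be the operational cobordism of \cite{GK2}. For a complete toric variety $X$, the universal coefficient theorems of \cite[Section 4.2]{An} and \cite{FMSS} state that
\[
\op\Omega^*(X)=\Hom_\Laz(\Omega_*(X),\Laz),\qquad \op\ch^*(X)=\Hom_\Z(\ch_*(X),\Z).
\]
In particular $\op\ch^*(X)$ is a free abelian group. Reduction of coefficients gives a comparison map
\begin{equation}\label{Comparison}
\op\Omega^*(X)\otimes\Z\to\op\ch^*(X),
\end{equation}
which is an isomorphism if $X$ is smooth.

\begin{cor}
For every prime $p$ and every $n\geq2$ there is a projective toric variety $X$ such that $\op\Omega^*(X)$ has projective dimension $n-2$ over $\Laz$, and such that \eqref{Comparison} has kernel $(\Z/p)^{\binom{n-1}{2}}$ and cokernel $(\Z/p)^{n-1}$.
\end{cor}
\begin{proof}
Let $T=\Laz/I(p,n)$. By Proposition \ref{Generators} there is an exact sequence of comodules
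\[
0\to N\to F_1\to F_0\to T\to0
\]
with $F_0$ and $F_1$ free. The module $N$ has projective dimension $n-2$. Apply Theorem \ref{Main} to $M=\coker(F_0^\vee\to F_1^\vee)$. Since $\Hom_\Laz(M,\Laz)=N$, the module $\op\Omega^*(X)$ is the sum of a shift of $N$ and a free module. The map \eqref{Comparison} is the direct sum of an isomorphism and
\[
N\otimes\Z\to\ker(F_1\otimes\Z\to F_0\otimes\Z).
\]
This map has kernel $\Tor_2^\Laz(T,\Z)$ and cokernel $\Tor_1^\Laz(T,\Z)$. The Koszul complex gives $\Tor_i^\Laz(T,\Z)=(\Z/p)^{\binom{n-1}{i}}$.
\end{proof}

\end{document}
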